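# Proof of a stable Majorana phase in a spinful particle conserving ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spinful, particle conserving ladder of Lisandrini and Kollath, with no term added, has a phase with Majorana edge modes. In an open region of strong couplings and at nonzero hole density, all low-lying levels form leg-parity doublets whose splitting is exponentially small in the length. The entanglement spectrum is doubly degenerate, and single particle correlations decay exponentially into the bulk. Number-conserving edge operators are almost perfectly correlated between the two ends, but only weakly with the bulk. These properties survive every sufficiently weak finite-range perturbation that respects the symmetries. The proof uses no spectral gap. It rests on a Peierls criterion for quantum chains in which a domain wall costs only a finite energy.

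## I. Introduction

The Majorana modes of the Kitaev chain [1] rely on a reservoir of pairs. Bosonization studies showed that two wires which exchange pairs can keep a topological degeneracy without such a reservoir [2]. Kraus et al. [3] found it numerically in a spinless ladder. Exact ground states were then constructed for specially tuned interactions [4]. Lapa and Levin [5] obtained rigorous results without fine tuning, for a gapped wire coupled nonlocally to a single phase variable.

Spinful models [6,7] allow the interactions to act within a rung. Lisandrini and Kollath [7] studied a Hubbard ladder with spin-dependent hopping, a transverse field and on-site pair hopping. Matrix product state calculations on up to 150 rungs indicated a Majorana phase in a finite parameter region, robust against two kinds of noise. Later work has added other realizations [8] and diagnostics [9], again using numerics and field theory.

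The obstacle to a proof is the gapless charge mode, which puts the stability theorems for gapped phases out of reach. Yin and Lucas [10] recently proved the stability of symmetry breaking in gapless magnets. Their method starts from a commuting Hamiltonian and needs an energy barrier that grows with the system. They point out that a finite barrier, as in one dimension, should suffice.

In this work we prove a criterion for that case and verify it for the ladder of Ref. [7]. This turns the existence of the phase into a theorem for arbitrarily long ladders. It also extends the degeneracy from the ground state to all low-lying levels, and the robustness to all weak symmetric perturbations. We know of no published proof of this kind for a local number-conserving Hamiltonian.

The physical mechanism is known. Doping an Ising-ordered Mott insulator hides its order behind a fermion-parity string and leaves edge modes, as explained by Thorngren, Vishwanath and Verresen [11]; see also Ref. [12]. We identify such an insulator in this ladder and control its doping.

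Section II introduces the model and Sec. III the method. Section IV states the theorem, which is derived in Sec. V. Section VI discusses its range. Three supporting propositions are proved in the appendices.

## II. Model

The ladder has $L$ rungs, legs $\alpha=a,b$ and open ends. Its Hamiltonian is [7]

$$
H=\sum_jT_j+\sum_{j,\alpha}\Big[h_x(\alpha^\dagger_{\uparrow j}\alpha_{\downarrow j}+{\rm h.c.})+Un_{\alpha\uparrow j}n_{\alpha\downarrow j}\Big]+W\sum_j\big(a^\dagger_{\uparrow j}a^\dagger_{\downarrow j}b_{\downarrow j}b_{\uparrow j}+{\rm h.c.}\big).\tag{1}
$$

The term $T_j$ moves fermions along the legs across the bond $(j,j+1)$. Its amplitudes for $(\downarrow,\uparrow)$ are $-(t,t')$ on odd bonds and $-(t',t)$ on even bonds. The particle number $N=\sum_jN_j$ and the leg parity $\mathcal P_a=(-1)^{N_a}$ are conserved. We call an operator *symmetric* if it commutes with both.

Fix an energy unit $\tau$ and a small number $\kappa$, and put $J=\kappa\tau$. We take

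$$
\begin{aligned}
&t=(3+\sqrt7)\tau,\qquad t'=(3-\sqrt7)\tau,\qquad W=\tau/\kappa,\\
&h:=-h_x\ge W/\kappa^2,\qquad U=W-2h+\delta,\qquad \delta=(3\sqrt{65}-21)J.
\end{aligned}\tag{2}
$$

We also allow any perturbation $V=\sum_jV_j$, where $V_j$ is Hermitian and symmetric, acts on at most $r$ consecutive rungs, and has $\|V_j\|\le\kappa^2J$. Positive constants $c,C$ depend only on $r$.

### A. Rung states

On each leg let $g_j=(\alpha_{\uparrow j}+\alpha_{\downarrow j})/\sqrt2$ and $e_j=(-1)^j(\alpha_{\uparrow j}-\alpha_{\downarrow j})/\sqrt2$. With $t_\pm=(t\pm t')/2$, so that $t_+=3\tau$ and $t_-=\sqrt7\tau$,

$$
T_j=-\sum_\alpha\big[t_+(g_j^\dagger g_{j+1}-e_j^\dagger e_{j+1})+t_-(e_j^\dagger g_{j+1}-g_j^\dagger e_{j+1})+{\rm h.c.}\big].
$$

A site has states $|0\rangle$, $|1\rangle=g^\dagger|0\rangle$, $|2\rangle=g^\dagger e^\dagger|0\rangle$ and $|e\rangle=e^\dagger|0\rangle$. We make a Jordan–Wigner transformation, ordering all $a$ modes before all $b$ modes. Symmetric local operators remain local. On one leg, the moves $(1|0)\leftrightarrow(0|1)$ and $(2|1)\leftrightarrow(1|2)$ have amplitude $-t_+$. The moves $(1|1)\leftrightarrow(2|0),(0|2)$ have amplitude $-t_-$. We also substitute $b\to ib$, which reverses the sign of the pair hopping.

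Let $K_j$ be the on-rung part of $H+hN$ at $\delta=0$. It has five zero modes, which we call *low*:

- the empty rung $|00\rangle$;
- two *singles* $|f\rangle=(|10\rangle+f|01\rangle)/\sqrt2$, with $f=\pm$;
- two *doublets* $|D\rangle=|11\rangle$ and $|S\rangle=(|20\rangle+|02\rangle)/\sqrt2$.

Let $q_j$ project on the remaining, *excited* states. Then $K_j\ge Wq_j$. The states $|21\rangle$ and $|12\rangle$ have energy $W$, and those containing $e$ have energy at least $2h$.

Our order parameter is

$$z_j=|D\rangle\langle S|+|S\rangle\langle D|.$$

It has eigenvalues $0,\pm1$, commutes with $K_j$ and $N_j$, and is odd under the parity of either leg.

### B. Motion of holes

A low rung carries $2-N_j$ holes. A single and a doublet $v$ exchange places by $(f|v)\mapsto-(M_fv|f)$, where in the basis $D,S$

$$
M_f=\begin{pmatrix}t_+&ft_-/\sqrt2\\ ft_-/\sqrt2&t_+/2\end{pmatrix}.
$$

The eigenvalues are $(9\pm\sqrt{65})\tau/4$. We call the larger one $\lambda$. Its eigenvector is

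$$u_f=\cos\theta\,|D\rangle+f\sin\theta\,|S\rangle,\qquad \cos2\theta=3/\sqrt{65}.$$

In this state $\langle z\rangle=f\sqrt{56/65}$, whose modulus exceeds $3/4$.

Let $k_j$ be the compression of $T_j+\lambda(4-N_j-N_{j+1})$ to the low states of the bond. It conserves the number of holes on the bond and has the following sectors.

- With no hole it vanishes.
- With one hole it is nonnegative, with kernel spanned by $(f|u_f)+(u_f|f)$, $f=\pm$.
- With two holes its diagonal is $2\lambda$. The block coupling two singles to an empty rung and a doublet has norm $2t_+$.
- With three holes its diagonal is $3\lambda$ and its hopping has norm $t_+$. With four holes it equals $4\lambda$.

Since $\lambda>t_+$, all nonzero eigenvalues of $k_j$ exceed $c\tau$.

### C. Exchange between doublets

Put $\Xi_1=(01|21)+(10|12)$ and $\Xi_2=(10|21)+(01|12)$. Apart from states containing $e$, a hop to the right acts as

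$$DD\mapsto-t_-\Xi_1,\qquad SS\mapsto-\tfrac12t_-\Xi_1,\qquad DS,\ SD\mapsto-\tfrac1{\sqrt2}t_+\Xi_2 .$$

Hops to the left give the mirror images. Adding the detuning $\delta$ and a constant, the second-order exchange between two doublets is

$$
y_j=-28J\,|A_1\rangle\langle A_1|-18J\,|A_2\rangle\langle A_2|+\tfrac\delta2\big(|S\rangle\langle S|_j+|S\rangle\langle S|_{j+1}-1\big)+36J,
$$

with $A_1=DD+\frac12SS$ and $A_2=DS+SD$. Its eigenvalues are $0,0,36J,37J$. Using $\tan^2\theta=(37-3\sqrt{65})/28$, one checks that its kernel is spanned by $u_+u_+$ and $u_-u_-$.

This is the reason for the numbers in Eq. (2). They put the exchange at a factorizing point [13] whose product states are the ones preferred by a moving hole.

On an interval $I$ of doublets, the kernel of $\sum y_j$ is spanned by the two states $u_\pm^{\otimes I}$. With $\Pi^{\rm vac}_I$ the projector onto it,

$$\sum_{j,j+1\in I}y_j\ge cJ\,(1-\Pi_I^{\rm vac}).\tag{3}$$

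To see this, let $\hat y_j$ project on the range of $y_j$. On three rungs, the overlap matrix between the kernels of $\hat y_j$ and $\hat y_{j+1}$ is $2\times2$ in each parity sector. Its singular values are $1$ and

$$\vartheta=\frac{1-\tan^4\theta}{2(1+\tan^4\theta)}<\frac12 .$$

Hence $\{\hat y_j,\hat y_{j+1}\}\ge-\vartheta(\hat y_j+\hat y_{j+1})$, and $(\sum\hat y_j)^2\ge(1-2\vartheta)\sum\hat y_j$, as in Ref. [14].

### D. Strong-coupling form of the Hamiltonian

We select the particle number with a chemical potential:

$$\mathcal H=H+V-\mu N,\qquad \mu=-h+2\lambda+\mu_1-\varepsilon_F,\qquad \varepsilon_F=\kappa^{1/2}J .$$

The shift $\mu_1$ is fixed below. Put $k_F=(\varepsilon_F/\lambda)^{1/2}$, which is of order $\kappa^{3/4}$.

Let $T_j^+$ be the block of $T_j$ from low bond states to those with an excited rung, and let $T^-_j$ be its adjoint. Define

$$G_j=-(K_j+K_{j+1})^{-1}T_j^+-{\rm h.c.},\qquad \mathcal U=\prod_{j\ \rm odd}e^{G_j}\prod_{j\ \rm even}e^{G_j}.$$

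This is a Schrieffer–Wolff transformation [15] written as a symmetric circuit of depth two, so it preserves strict locality. We have $\|G_j\|\le C\kappa$ and $[K_j+K_{j+1},G_j]=-T_j^+-T_j^-$. Up to a constant and terms of norm $O(\tau)$ at the two ends, the exact transformed Hamiltonian $\tilde H=\mathcal U^\dagger\mathcal H\mathcal U$ is

$$
\tilde H=\sum_j\big[K_j+\hat k_j-\varepsilon_F(2-N_j)+w_j\big]+\sum_{j\ \rm odd}Y_j .\tag{4}
$$

Here $w_j=\mathcal U^\dagger V_j\mathcal U$, and

$$\hat k_j=T_j-T_j^+-T_j^-+\lambda(4-N_j-N_{j+1}).$$

The operator $\hat k_j$ does not couple low and excited bond states, and its low block is $k_j$. The $Y_j$ collect the $\delta$ and $\mu_1$ terms and all remaining commutators. They are translates of one symmetric operator of bounded range and norm at most $CJ$.

When every rung in its support is a doublet, the compression of $Y_j$ is

$$y_j+y_{j+1}+{\rm const}+O(\kappa^2J).\tag{5}$$

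Indeed, each factor $T$ or $G$ changes $\sum_j jN_j$ by $\pm1$, so odd orders do not contribute. At second order both factors must act on the same bond, giving $-T_j^-(K_j+K_{j+1})^{-1}T_j^+$. Intermediate states containing $e$ contribute $O(\tau^2/h)$. These terms, the fourth-order terms and the corrections to the $\delta$ term are all $O(\kappa^2J)$.

Finally, let $X$ be the support of $Y_j$, and let $\Omega_f=\sum_{i\in X}|f\rangle_i\otimes u_f^{\otimes(X\setminus i)}$. We choose $\mu_1$ so that

$$\langle\Omega_f|Y_j|\Omega_f\rangle=|X|\,\langle u_f^{\otimes X}|Y_j|u_f^{\otimes X}\rangle.\tag{6}$$

The difference of the two sides does not depend on $f$ and is affine in $\mu_1$ with slope 2. Thus Eq. (6) has a unique solution $\mu_1=O(J)$.

## III. Method

Let $\ell$ be a block length. An interval is *admissible* if it has $2^k\ell$ rungs with $k\ge7$ and lies at distance at least $\ell^2$ from both ends. Divide it into blocks $B$ of $\ell$ rungs and put $m_B=\ell^{-1}\sum_{j\in B}z_j$. A pair of adjacent blocks is *disordered* unless both means are $\ge\frac12$ or both are $\le-\frac12$.

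An admissible interval of length $n$ is *ordered* if $\sum z_j\ge n/32$ on all its subintervals of length at least $n/4$, or if $\sum z_j\le-n/32$ on all of them. Let $O_I$ project on the configurations in which $I$ is ordered.

We write $E_0$ for the lowest eigenvalue of $\tilde H$ and consider the following Peierls condition.

> **(P)** If $m$ given pairs of blocks in an admissible interval, at mutual distance at least $3\ell$, are all disordered with probability one, then the energy is at least $E_0+m\Delta$.

**Proposition 1.** *Consider any chain with on-site observables $z_j$ having spectrum in $\{0,\pm1\}$. Let $\tilde H=H_d+\sum_iv_i$, where $H_d$ commutes with all $z_j$, and $v_i$ acts on sites $i,\dots,i+r-1$ with $\|v_i\|\le v$. Suppose that (P) holds, with $\ell\ge C$ and $\Delta\ge Cv/\ell$. Then the spectral projector $\Pi$ onto $[E_0,E_0+\Delta/20]$ satisfies*

$$\|(1-O_I)\Pi\|\le2e^{-|I|/(24\ell)}\tag{7}$$

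*for every admissible $I$.*

The idea is to locate domain walls by a weak dyadic measurement. The measurement costs only $O(v/\ell)$ per wall, whereas removing a wall gains $\Delta$.

**Proposition 2.** *For small $\kappa$ and $\ell=\lceil\kappa^{-11/10}\rceil$, the Hamiltonian (4) satisfies (P) with $\Delta=cJ$.*

In Eq. (4) we may take $H_d=\sum K_j$ and $v=C\tau$. Then $v/\ell=O(\kappa^{1/10}J)$, so Eq. (7) holds for the ladder. We call the vectors in the range of $\mathcal U\Pi\,\mathcal U^\dagger$ *low-lying*.

**Proposition 3.** *Let $Q_j=(-1)^{N_1+\dots+N_j}$ and $\eta>0$. For small $\kappa$ and $L\ge L_0(\kappa)$, every low-lying state satisfies*

$$\Big|2-\frac{\langle N\rangle}L-\frac{k_F}\pi\Big|\le\eta k_F,\qquad \frac1L\sum_j\langle Q_j\rangle^2\le\eta.\tag{8}$$

The holes therefore have nonzero density, and their motion scrambles the parity string. This separates the phase from the undoped insulator, where $|\langle Q_j\rangle|\approx1$.

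## IV. Characterization of topological properties and summary of results

We follow the four criteria of Refs. [3,7]. Let $E_k(N,\pm)$ be the $k$-th eigenvalue of $H+V$ with $N$ particles and $\mathcal P_a=\pm1$.

**Theorem.** *Fix $r$ and $\eta>0$, and take the parameters (2) with $\kappa$ sufficiently small. There are constants $C_0,\xi,L_0$ such that the following holds for $L\ge L_0$. Every normalized low-lying state $\psi$ with definite $N$ and $\mathcal P_a$ obeys Eq. (8), and:*

**(i)** *If either of $E_k(N,\pm)$ is at most $E_0+\mu N+\Delta/40$, then*

$$|E_k(N,+)-E_k(N,-)|\le C_0e^{-L/\xi}.$$

**(ii)** *Cut the ladder between two rungs at distance $d$ from the nearer end. Let $\Lambda_k(M,\pm)$ be the ordered eigenvalues of the reduced density matrix of $\psi$, in the sector with $M$ particles and leg parity $\pm$ on the left. Then*

$$\sum_{M,k}|\Lambda_k(M,+)-\Lambda_k(M,-)|\le C_0e^{-d/\xi}.$$

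**(iii)** *For $i<j$ and $d=\min\{j-i,\max(i,L-j)\}$,*

$$|\langle\alpha^\dagger_{\sigma i}\alpha_{\sigma'j}\rangle|\le C_0e^{-d/\xi}.$$

*Moreover, for $8\ell^2\le n\le L/2$ and $2n\le j\le L$, there are Hermitian operators $\gamma$ on the first $n$ rungs and $\gamma'_j$ on the $n$ rungs ending at $j$. They have norm one, conserve $N$, reverse $\mathcal P_a$, and satisfy*

$$|\langle\gamma\gamma_j'\rangle-\langle Q_j\rangle|\le C_0e^{-n/\xi}.\tag{9}$$

*The end operators $\gamma$ and $\gamma'_L$ are zero modes: on low-lying states they commute with $\mathcal H$ and square to one, up to errors $C_0e^{-n/\xi}$.*

**(iv)** *The constants, the chemical potential and the edge operators are the same for all allowed $V$.*

Since $Q_L=(-1)^N$, Eqs. (8) and (9) describe a revival. The correlation $\langle\gamma\gamma'_j\rangle$ is small in mean square over the bulk and returns to modulus one at the opposite end. Each end operator plays the role of the product of the two Majorana modes, one per leg, at that end.

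## V. Results

For an interval $I$, let $\Gamma_I={\rm sgn}\sum_{j\in I}z_j$. This operator conserves $N$ and is odd under both leg parities. We absorb polynomial prefactors and small values of $d$ into $C_0$ and $\xi$.

### A. Criterion (i): the parity splitting

A local term of $\tilde H$ cannot change the sign of $\sum_Iz_j$ in an ordered configuration. Hence $[\tilde H,\Gamma_I]O_I=0$, and also $\Gamma_I^2O_I=O_I$. Equation (7) gives

$$\tau^{-1}\|[\tilde H,\Gamma_I]\Pi\|+\|(1-\Gamma_I^2)\Pi\|\le C|I|e^{-|I|/(24\ell)}.\tag{10}$$

Choose $|I|\ge L/4$. As in Ref. [16], we use the order parameter to produce trial states.

Let $\phi$ be a unit vector in the span of the lowest $k$ eigenvectors of one parity sector. Let $E\le E_0+\Delta/20$ be the largest of these $k$ eigenvalues of $\tilde H$. Then

$$
\langle\Gamma_I\phi|(\tilde H-E)\Gamma_I\phi\rangle=\langle\Gamma_I^2\phi|(\tilde H-E)\phi\rangle+\langle\Gamma_I\phi|[\tilde H,\Gamma_I]\phi\rangle\le C_0e^{-L/\xi}.
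$$

By Eq. (10), $\Gamma_I$ is nearly isometric on this span, and it maps the span into the other parity sector. The min–max principle bounds the $k$-th level there by $E$ plus an exponentially small error. If $E\le E_0+\Delta/40$, that level is also low-lying, and we can exchange the sectors. This proves (i).

### B. Criterion (ii): the entanglement spectrum

Center an admissible interval of length between $d/2$ and $d$ on the cut. Let $\Gamma_l$ and $\Gamma_r$ be the sign operators of its two outer quarters, conjugated by $\mathcal U$. They act on opposite sides of the cut. By Eq. (7), the vectors $(\Gamma_l-\Gamma_r)\psi$ and $(1-\Gamma_{l,r}^2)\psi$ have norm at most $C_0e^{-d/\xi}$.

Tracing out the right side shows that both $\Gamma_l\rho\Gamma_l$ and $\Gamma_l^2\rho\Gamma_l^2$ are exponentially close in trace norm to the reduced density matrix $\rho$. The partial isometry $\Gamma_l$ preserves $M$ and exchanges the parity sectors. The $\ell^1$ distance between the ordered spectra of two Hermitian matrices is at most their trace distance, so (ii) follows.

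The ordering of the fermions does not affect this conclusion. Moving all left modes in front of all right modes produces the sign $(-1)^{N_{a,\rm right}N_{b,\rm left}}$. At fixed $\mathcal P_a$, this is a unitary acting on the left alone.

### C. Criterion (iii): correlations

The operator $\alpha^\dagger_{\sigma i}\alpha_{\sigma'j}$ contains the parity string of leg $\alpha$ between $i$ and $j$. After conjugation by $\mathcal U$, it reverses all $z_l$ between these points and leaves the others unchanged, except within a bounded distance of $i$ and $j$.

We can center an admissible interval $I$ of length at least $cd$ on $i$ or on $j$, with one outer quarter reversed and the other unchanged. The operator then maps ordered configurations to configurations that are not ordered. Its expectation is at most $2\|(1-O_I)\Pi\|$, which proves the first bound in (iii).

For the edge operators, take admissible intervals $I_1,I_2$ of length at least $n/4$ in the middle halves of the two windows. Put $\Gamma_s=\mathcal U\Gamma_{I_s}\mathcal U^\dagger$ and

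$$\gamma=i\mathcal P_a\Gamma_1,\qquad\gamma_j'=i\mathcal P_aQ_j\Gamma_2 .$$

In fermionic variables, $\Gamma_s$ is a local operator times $\mathcal P_a$ and the total parity to the left of its window. The prefactors cancel these strings, so $\gamma$ and $\gamma_j'$ are supported in their windows. They satisfy $\gamma\gamma_j'=\Gamma_1\Gamma_2Q_j$.

Enlarge $I_1$ and $I_2$ by successive doublings to the largest admissible length. Connect the two resulting intervals through boundedly many others, each overlapping the next by at least half. If all these intervals are ordered, they all have the same sign. Summing Eq. (7) over them gives $\|(\Gamma_1\Gamma_2-1)\psi\|\le C_0e^{-n/\xi}$, and hence Eq. (9).

The zero-mode property follows from Eq. (10), because $\mathcal P_a$ and $Q_L$ commute with $\mathcal H$.

### D. Criterion (iv): robustness

The perturbation enters the propositions only through its range, symmetry and norm. Neither $\mathcal U$ nor $\mu$ depends on it. This proves (iv) and completes the theorem. In particular, it covers every realization of sufficiently weak bounded disorder in the potential or the pair hopping, as well as interactions absent from Eq. (1).

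## VI. Stability of the topological phase to parameter changes

Changes of $t$, $t'$ and $U$ by at most $c\kappa^2J$ can be included in $V$. The couplings $W$ and $h$ are restricted only by inequalities. The theorem therefore holds on an open set of $(t,t',U,W,h_x)$.

This set lies near $t'/t=8-3\sqrt7\approx0.063$ and the resonance $U=W-2|h_x|$. The resonance moves toward repulsion when the field is lowered and toward attraction when $W$ is lowered. Reference [7] observed both trends.

The theorem has three limitations.

- It concerns strong coupling and a density $N/2L$ slightly below one. It does not cover the values $W=2.6t$, $N/2L=0.32$ simulated in Ref. [7], and we have not computed the threshold for $\kappa$.
- The revival is proved for the number-conserving operators $\gamma,\gamma'_j$. We give no lower bound on the end-to-end single particle correlation used in Ref. [7].
- The bulk correlation is bounded in mean square by an arbitrarily small $\eta$, but is not shown to vanish at fixed $\kappa$.

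## VII. Conclusion

We have proved that the spinful pair-hopping ladder has a stable phase with exponentially localized edge modes at nonzero hole density. Its low-energy spectrum and entanglement spectrum are doubly degenerate up to exponentially small errors. Proposition 1 requires neither a gap nor a commuting reference Hamiltonian. It reduces the stability question for other one-dimensional systems to the energy inequality (P).

## Appendix A: Proof of Proposition 1

We combine the IMS localization formula with an Agmon estimate [17]. Write $\sigma$ for a joint eigenvalue of the $z_j$, and $\sigma\sim_i\sigma'$ if two configurations agree outside the support of $v_i$. For each $i$, a configuration has at most $3^r$ such neighbors.

**The search.** Let $|I|=n=2^{K+1}\ell$. The cells of level $k=0,\dots,K$ are the dyadic subintervals of length $\ell_k=2^k\ell$. Put $\epsilon_k=2^{-k/4}/200$, so that $\sum_k\epsilon_k<1/24$. Let $[\,\cdot\,]$ denote clipping to $[-1,1]$.

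At level zero set $a_B=[2m_B]$. At every level set $\bar a_B=[a_B/(1-\epsilon_k)]$. For $k\ge1$, let $a_B$ be the average of $\bar a$ over the two halves of $B$. Then $|\bar a_B-a_B|\le\epsilon_k$, and a local move changes $a_B$ and $\bar a_B$ by at most $8r/\ell_k$.

For a pair $b=(B,B')$ of adjacent cells, put $\omega_b=1-|a_B+a_{B'}|/2$. Call $b$ *saturated* if $\bar a_B=\bar a_{B'}=\pm1$. An unsaturated pair has $\omega_b>\epsilon_k/2$. Let the angle $\varphi_b$ rise linearly from $0$ at $\omega_b=\epsilon_k/8$ to $\pi/2$ at $\omega_b=\epsilon_k/4$, and be constant otherwise.

We start by examining the top pair. Each examined pair is selected independently with probability $\sin^2\varphi_b$. At the next level we examine the three adjacent pairs inside each selected pair. Let $\mathcal X_k$ and $\mathcal S_k$ be the examined and selected sets.

A selected pair has $\omega_b>0$. At level zero it is therefore disordered. At a higher level it contains an unsaturated pair of the next level, which is selected with certainty. Thus every selected pair contains a member of $\mathcal S_0$. Each such member lies in at most two pairs of a given level, so

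$$|\mathcal X_k|\le3|\mathcal S_{k+1}|\le6|\mathcal S_0|\qquad(k<K).\tag{A1}$$

Write $s(\sigma)=\mathbb E_\sigma|\mathcal S_0|$.

**Its energy cost.** Let $\Psi_{\mathcal S}(\sigma)$ be the square root of the probability of the complete outcome $\mathcal S$, and put

$$D(\sigma,\sigma')=\sum_{\mathcal S}\big(\Psi_{\mathcal S}(\sigma)-\Psi_{\mathcal S}(\sigma')\big)^2.$$

Replace $\sigma$ by $\sigma'$ in the selection rule one level at a time, from the bottom up. The change at level $k$ has squared norm at most $\mathbb E_\sigma\sum_{b\in\mathcal X_k}(\varphi_b(\sigma)-\varphi_b(\sigma'))^2$. This follows from $2(1-\prod\cos\delta_b)\le\sum\delta_b^2$.

A move changes $\varphi_b$ by at most $C/(\epsilon_k\ell_k)$, and only $O(\ell_k)$ terms $v_i$ meet $b$. The triangle inequality, Cauchy–Schwarz with weights $2^{k/4}$, and Eq. (A1) give

$$
\sum_i\sum_{\sigma'\sim_i\sigma}D(\sigma,\sigma')\le C\sum_k\frac{2^{k/4}\,\mathbb E_\sigma|\mathcal X_k|}{\epsilon_k^2\ell_k}\le\frac C\ell\,(1+s(\sigma)).
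$$

For any vector $\phi$ with components $\phi_\sigma$,

$$
\sum_{\mathcal S}\langle\Psi_{\mathcal S}\phi|\tilde H|\Psi_{\mathcal S}\phi\rangle-\langle\phi|\tilde H|\phi\rangle=-\frac12\sum_i\sum_{\sigma\sim_i\sigma'}D(\sigma,\sigma')\langle\phi_\sigma|v_i|\phi_{\sigma'}\rangle .
$$

At least one fifth of the pairs in $\mathcal S_0$ are mutually separated by $3\ell$. Applying (P) to each $\Psi_{\mathcal S}\phi$ gives the operator inequality

$$\tilde H-E_0\ge\frac\Delta5s-\frac{Cv}\ell(1+s).\tag{A2}$$

**The exponential weight.** For the top pair $(B,B')$ define

$$F=n\big(1-|\bar a_B+\bar a_{B'}|/2\big).$$

A move changes $F$ by at most $16r$. If $F>0$, the top pair is unsaturated and $s\ge1$.

Suppose a move $\sigma\sim_i\sigma'$ changes $F$. Then it changes $\bar a$ along a nested chain of cells, ending in a block that meets the support of $v_i$. Each of these cells forms, with its sibling, a pair that is unsaturated in $\sigma$ or in $\sigma'$. For $\ell\ge C$, all these pairs have $\omega_b(\sigma)\ge\epsilon_k/4$ and are selected with certainty. Hence at most $C\ell s(\sigma)$ indices $i$ can change $F$.

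Conjugating by $e^{F/\ell}$ and taking the Hermitian part multiplies matrix elements by $\cosh[(F(\sigma)-F(\sigma'))/\ell]$. This lowers $\tilde H$ by at most $Cvs/\ell$. If the total coefficient $Cv/\ell$ is at most $\Delta/40$, Eq. (A2) yields

$${\rm Re}\,\big[e^{F/\ell}(\tilde H-E_0)e^{-F/\ell}\big]\ge\frac{6\Delta}{40}-\frac{7\Delta}{40}\,\mathbf 1_{F=0}.$$

Let $Z=e^{F/\ell}\Pi$, and let $\phi$ be a unit vector with $Z^\dagger Z\phi=\|Z\|^2\phi$. In the vector $Z\phi$, the left side has expectation

$$\|Z\|^2\langle\phi|\tilde H-E_0|\phi\rangle\le\|Z\|^2\Delta/20.$$

Since $\|\mathbf 1_{F=0}Z\phi\|\le1$, we obtain $\|Z\|^2\le7/4$.

It remains to relate $F$ to order. Suppose the mean of the level-zero $a_B$ is at least $11/12$. The inequality $m_B\ge\frac12-\frac34(1-a_B)$ shows that every subinterval of length at least $n/4$ has $\sum z_j\ge n/16-3\ell\ge n/32$. The same holds with signs reversed. If $I$ is not ordered, therefore,

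$$F\ge n\Big(\frac1{12}-\sum_k\epsilon_k\Big)\ge\frac n{24}.$$

This proves Eq. (7). ∎

## Appendix B: Proof of Proposition 2

Given a state $\psi$ with $m$ disordered pairs, we construct a state whose energy is lower by $cmJ$. We first remove the holes smoothly and then restore the order. The construction may change $N$, since $E_0$ is the minimum over all $N$.

Let $d_j$ be the distance from $j$ to the union of the pairs, and put $\zeta_j=\min\{1,e^{1-d_j/\ell}\}$. Then

$$\sum_j\zeta_j\le Cm\ell,\qquad \zeta_i\le e^{|i-j|/\ell}\zeta_j.$$

Near the ends of the ladder $\zeta_j=O(e^{-\ell})$, so boundary terms are smaller than all errors retained below.

Let $n_j$ be the probability of a single at $j$, and define

$$\beta_j=\langle k_j/\tau+q_j+q_{j+1}\rangle,\qquad\mathcal B=\sum_j\zeta_j\beta_j,\qquad\mathcal N=\sum_j\zeta_jn_j .$$

The probability that rung $j$ is empty or excited is at most $C\beta_j$.

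### 1. Two estimates for holes

Let $c_{fj}=|u_f\rangle\langle f|_j$ and $\psi_{fj}=c_{fj}\psi$. The operator $c_{fj}-c_{f,j+1}$ annihilates the low-state kernel of $k_j$. Hence

$$\|\psi_{fj}-\psi_{f,j+1}\|^2\le C\beta_j.\tag{B1}$$

For $1\le s\le R$, let $P_s$ project on configurations whose first single to the right of $j$ is at $j+s$. These projectors are mutually orthogonal, and $P_s\psi_{f,j+s}=0$. Telescoping gives

$$\sum_{s\le R}\|P_s\psi_{fj}\|^2\le CR\sum_{l=j}^{j+R-1}\beta_l.\tag{B2}$$

The singles not counted here are at least $R$ apart. For $R\le\ell$ it follows that

$$\mathcal N\le\frac CR\sum_j\zeta_j+CR^2\mathcal B.\tag{B3}$$

Next choose $p=O(\log\kappa^{-1})$ with $(\cos2\theta)^p\le\kappa^2$, and put $\bar\beta_j=\sum_{|l-j|\le p}\beta_l$. Let $A$ act on a bounded interval $X\ni j$. Let $A^{(1)}$ be its compression to states with one single and otherwise only doublets in $X$. With $a=\max_f|\langle\Omega_f|A|\Omega_f\rangle|$, we claim

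$$
|\langle A^{(1)}\rangle|\le(a+C\kappa^2\|A\|)\,n_j+C\|A\|\Big(p\sqrt{n_j\bar\beta_j}+p^2\bar\beta_j\Big).\tag{B4}
$$

To prove this, write

$$\langle A^{(1)}\rangle=\sum_{f,f'}\sum_{i,i'\in X}\langle\psi_{f'i'}|c_{f'i'}A^{(1)}c^\dagger_{fi}|\psi_{fi}\rangle .$$

The vector $\psi_{fl}$ has rung $l$ in the state $u_f$. By Eq. (B1), it differs from $\psi_{fj}$ by squared norm at most $Cp\bar\beta_j$ when $|l-j|\le p$. We can therefore replace every $\psi_{fi}$ by the projection of $\psi_{fj}$ onto $u_f$ on all these rungs, with squared error at most $Cp^2\bar\beta_j$.

After this replacement, the terms $f=f'$ are bounded by $an_j$. The terms $f\ne f'$ contain the overlap $(\cos2\theta)^{2p+1-|X|}$. This proves Eq. (B4).

### 2. Removing the holes

On each rung apply the following channel, with $x=x_j=1-\zeta_j$. One Kraus operator equals $x^{2-N_j}$ on low states and $x$ on excited states. The others are

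$$\sqrt{1-x^2}\,|u_f\rangle\langle f|,\qquad\sqrt{1-x^4}\,|D\rangle\langle00|,\qquad\sqrt{1-x^2}\,|D\rangle\langle\nu|,$$

where $\nu$ runs over a joint eigenbasis of $K_j$ and $N_j$ in the excited space.

Let $\Phi$ be the product channel acting on observables. It preserves supports and number conservation. It changes a local operator $A$ near $j$ by at most $C\zeta_j\|A\|$, and leaves its all-doublet block unchanged. We now estimate each term of Eq. (4).

*On-rung terms and the perturbation.* Since $\Phi(K_j)=x_j^2K_j$, the energy drops by at least $\zeta_jW\langle q_j\rangle$. The $\varepsilon_F$ term changes by at most $C\varepsilon_F\zeta_j(n_j+\beta_j)$, and $w_j$ by at most $C\zeta_j\kappa^2J$.

*Hopping.* The operator $\Phi(\hat k_j)$ still does not couple low and excited bond states. Its excited block changes the energy by at most $C\zeta_j\tau\langle q_j+q_{j+1}\rangle$. On low states we claim

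$$\Phi(k_j)\le(1-c\zeta_j)k_j+C\tau\zeta_j/\ell^2.\tag{B5}$$

With one hole, $\Phi(k_j)=\hat xk_j\hat x$, where $\hat x$ is the value of $x$ at the hole. Therefore

$$\|k_j^{1/2}\hat x\phi\|\le x_j\|k_j^{1/2}\phi\|+C\sqrt\tau\,(\zeta_j/\ell)\|\phi\|,$$

and squaring gives Eq. (B5).

With two holes and constant $x$, the operator $k_j-\Phi(k_j)$ is bounded below through the matrix

$$2(1-x^2)\begin{pmatrix}\lambda&-t_+(1+x^2)\\-t_+(1+x^2)&\lambda(1+x^2)\end{pmatrix}.$$

This exceeds $c\tau(1-x^2)$, because $\lambda^2>18\tau^2=2t_+^2$.

With three holes, the diagonal of $k_j-\Phi(k_j)$ is at least $3\lambda(1-x^2)$ and its off-diagonal part has norm at most $3t_+(1-x^2)$. The four-hole sector is diagonal. In these three sectors, the variation of $x$ adds only $O(\tau\zeta_j/\ell)$, which the strict positivity absorbs. This proves Eq. (B5).

*The terms $Y_j$.* Put $A=\Phi(Y_j)-Y_j$, so that $\|A\|\le C\zeta_jJ$.

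- Blocks involving an excited rung contribute at most $C\zeta_jJ(\sum_{i\in X}\langle q_i\rangle)^{1/2}$. Their sum is at most $\frac W4\sum\zeta_j\langle q_j\rangle+C\kappa^2J\sum\zeta_j$.
- Low blocks with at least two holes contribute at most $C\zeta_jJ\bar\beta_j$, by Eq. (B2) and the bound on empty rungs.
- For the one-hole block and constant $x$, Eq. (6) gives

$$\langle\Omega_f|A|\Omega_f\rangle=(x^2-1)\big(\langle\Omega_f|Y_j|\Omega_f\rangle-|X|\langle u_f^{\otimes X}|Y_j|u_f^{\otimes X}\rangle\big)=0.$$

For the actual $x$, we can thus apply Eq. (B4) with $a\le C\zeta_jJ/\ell$. The sum of its square-root terms is at most

$$Cp^{3/2}J\sqrt{\mathcal N\mathcal B}=Cp^{3/2}\kappa^{1/4}\sqrt{\varepsilon_F\mathcal N\cdot\tau\mathcal B}.$$

Altogether, for small $\kappa$, the $Y_j$ change the energy in absolute value by at most

$$\kappa^{1/5}(\tau\mathcal B+\varepsilon_F\mathcal N)+\frac W4\sum_j\zeta_j\langle q_j\rangle+C\kappa^2J\sum_j\zeta_j.\tag{B6}$$

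Adding all terms, the energy changes by at most

$$-c\tau\mathcal B+C\varepsilon_F\mathcal N+Cm\ell(\tau/\ell^2+\kappa^2J).$$

With $R=\lceil\kappa^{-7/10}\rceil$, Eq. (B3) gives

$$\varepsilon_F\mathcal N\le C\kappa^{1/10}(mJ+\tau\mathcal B).\tag{B7}$$

The change is therefore at most $-c\tau\mathcal B+C\kappa^{1/10}mJ$.

### 3. Restoring the order

All rungs within distance $\ell$ of a disordered pair $I$ are now doublets. We call this region its plateau. The plateaus are disjoint, and Eq. (5) applies inside them.

Let $h_I$ be the expected number of rungs in $I$ that were not doublets before the channel. If fewer than $\ell/8$ rungs were altered, each block mean moved by less than $1/4$. Hence the probability that both means are now $\ge3/4$, or both $\le-3/4$, is at most $8h_I/\ell$.

In any state in the range of $\Pi_I^{\rm vac}$, that probability is $1-O(1/\ell)$ by Chebyshev's inequality. Equation (3) then implies

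$$\sum_{j,j+1\in I}\langle y_j\rangle\ge c_0J-CJ(1+h_I)/\ell,\tag{B8}$$

with a constant $c_0>0$.

To extract this energy, fix a large odd number $n_0$. Choose one window of $n_0+1$ rungs on each side of $I$, at distance at least $\ell/4$ from the edge of the plateau. Then perform three operations.

1. Measure the sign of $\sum z_j$ on the inner $n_0$ rungs of each window. Call the left and right outcomes $f$ and $f'$.
2. If $f\ne f'$, apply the parity of leg $b$ to the right window and all rungs to its right.
3. Reset all rungs strictly between the two outermost window rungs to $u_f$.

By symmetry, only terms inside the plateau change their expectation. The exchange energy vanishes on the reset interval. The remainder in Eq. (5) and the $w_j$ cost at most $C\ell\kappa^2J$.

Each of the two boundary bonds costs at most $CJ$ times the probability that the outer rung is not in the state indicated by its window's outcome. By Eq. (3) and Chebyshev's inequality, this cost is at most

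$$C\sum_{\rm window}\langle y_j\rangle+CJ/n_0.$$

There are at least $c\ell/n_0$ disjoint candidate windows on each side. If one has exchange energy at most $J/n_0$, choose it. Otherwise choose the outermost one. In the latter case the reset removes at least $c\ell J/n_0^2$ from the other windows, which exceeds the maximal boundary cost $CJ$.

In either case the energy drops by at least the right side of Eq. (B8), minus $CJ/n_0+C\ell\kappa^2J$. We treat the pairs one after another. The operations do not affect the exchange energies in other plateaus.

Finally, $\sum_Ih_I\le\mathcal N+C\mathcal B$ and $J/\ell\le\varepsilon_F$, so Eq. (B7) controls the $h_I$ terms. The two stages together lower the energy by at least

$$mJ\big(c_0-C/n_0-C\kappa^{1/10}\big).$$

Choosing first $n_0$ large and then $\kappa$ small proves (P) with $\Delta=c_0J/2$. ∎

## Appendix C: Proof of Proposition 3

We show that the holes form a Tonks–Girardeau gas [18] to leading order. Here $o(1)$ refers to $\kappa\to0$ with $L\ge L_0(\kappa)$. Put

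$$E_F=-\frac2{3\pi}\varepsilon_Fk_FL .$$

Since $|E_F|$ is of order $\kappa^{5/4}JL$, errors $O(\kappa^2JL)$ and boundary terms are $o(|E_F|)$.

**Energy bounds.** Apply the channel of Appendix B with $\zeta_j\equiv1$. The result contains only doublets. By Eq. (5), its energy is at least that of $u_+^{\otimes L}$, up to $o(|E_F|)$.

For comparison, take a trial state in which all singles have $f=+$, all doublets are $u_+$, and the singles occupy the free-fermion ground state with hopping $\lambda$ and Fermi energy $\varepsilon_F$. The channel maps it to $u_+^{\otimes L}$. By Eq. (B6), its energy relative to that product state is $E_F+o(|E_F|)$.

Using Eq. (B6) again, every state in the range of $\Pi$ satisfies

$$(1-o(1))\sum_j\langle k_j\rangle+\frac W2\sum_j\langle q_j\rangle-(1+o(1))\,\varepsilon_F\sum_jn_j\le E_F+o(|E_F|).\tag{C1}$$

**A scalar wave function.** Let $\phi(X)$ be the norm of the component in which $X$ is exactly the set of rungs with odd $N_j$. Define

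$$\mathcal D=\sum_j\sum_{X\not\ni j,\,j+1}\big(\phi(X\cup\{j\})-\phi(X\cup\{j+1\})\big)^2,\qquad\mathcal C=\sum_j{\rm Prob}(j,j+1\in X).$$

Then

$$\sum_j\langle k_j\rangle+\frac W4\sum_j\langle q_j\rangle\ge\lambda\big(\mathcal D+\tfrac12\mathcal C\big).\tag{C2}$$

This holds bond by bond. In the low one-hole sector, $\|M_f\|=\lambda$ bounds the energy below by $\lambda$ times the squared difference of the two norms. Every other component with one odd rung costs at least $\lambda$, and the reverse triangle inequality combines these bounds. Two odd rungs cost at least $2\lambda-2t_+>\lambda/2$.

Consider the quadratic form

$$\mathcal F_a=\lambda(\mathcal D+a\mathcal C)-\varepsilon_F\langle|X|\rangle .$$

For $a=2$ it is the energy of free spinless fermions. We claim that for every fixed $0<a\le2$,

$$\min\mathcal F_a=E_F+o(|E_F|).\tag{C3}$$

The upper bound follows from $\mathcal F_a\le\mathcal F_2$. For the lower bound, drop the bonds between boxes of length $M/k_F$. In each box,

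$$\mathcal D+a\mathcal C\ge\tfrac a2(\mathcal D+2\mathcal C).$$

Thus only a bounded number $m$ of particles can have negative energy.

For fixed $m$, regard a minimizer as an antisymmetric function and rescale lengths by $k_F$. The last inequality bounds it in the discrete $H^1$ norm. As $\kappa\to0$, a subsequence converges in $L^2$ to an antisymmetric $H^1$ function on $[0,M]^m$. Lower semicontinuity away from the coincidence planes bounds the limiting kinetic energy below by $\varepsilon_F\sum_{i=0}^{m-1}(\pi i/M)^2$.

Each box therefore has energy at least $-\varepsilon_F(2M/3\pi+O(1))$. Letting $M\to\infty$ proves Eq. (C3).

Now combine Eqs. (C1) and (C2). Equation (C3) with $\varepsilon_F$ doubled shows that all terms are $O(|E_F|)$. Hence $\mathcal F_{1/2}\le E_F+o(|E_F|)$. Comparing with Eq. (C3) at $a=1/4$ gives $\lambda\mathcal C=o(|E_F|)$, and therefore

$$\mathcal F_2=E_F+o(|E_F|).$$

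**Density and parity string.** Regard $\phi$ as a state of spinless fermions $d_j$, with momentum distribution $0\le n(k)\le1$. Let $n_F$ be the indicator of the Fermi sea. The last estimate says

$$\int|4\lambda\sin^2(k/2)-\varepsilon_F|\,|n-n_F|\,dk=o(\varepsilon_Fk_F).$$

It follows that

$$\int|n-n_F|\,dk=o(k_F).\tag{C4}$$

This proves the density estimate in Eq. (8), because empty and excited rungs have total density $O(k_F^3)$.

For the string, let $P$ project on momenta $|k|<1$ in $L^2(\mathbb R)$. By the Hartman–Wintner theorem, a Wiener–Hopf operator with a real symbol has as its spectrum the interval between the essential infimum and supremum of the symbol [19]. The compression of $P$ to a half-line therefore has spectrum $[0,1]$.

For an approximate eigenvector with eigenvalue $1/2$, the image under $P$ has norm close to $1/2$ on the other half-line. We can thus choose smooth, compactly supported unit functions $\chi_\pm$ on the two half-lines with

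$${\rm Re}\langle\chi_-|P\chi_+\rangle\ge\tfrac12-\tfrac\eta8.$$

Rescale them by $k_F$, sample them on the lattice on either side of the bond $(j,j+1)$, and normalize. The operator

$$A_j=d^\dagger(\chi_-)\,d(\chi_+)+{\rm h.c.}$$

has norm one and anticommutes with $Q_j$. Its average over $j$ is an integral of $n(k)$ against a function bounded by $O(1/k_F)$. By Eq. (C4), this average is at least $1-\eta/4-o(1)$.

Anticommutation gives $\langle Q_j\rangle^2\le1-\langle A_j\rangle^2\le2(1-\langle A_j\rangle)$. The mean of $\langle Q_j\rangle^2$ is therefore at most $\eta/2+o(1)$. Undoing $\mathcal U$ changes $Q_j$ by $O(\kappa)$, since only one gate crosses the cut. This proves Eq. (8). ∎

## References

[1] A. Yu. Kitaev, Phys.-Usp. **44**, 131 (2001).

[2] M. Cheng and H.-H. Tu, Phys. Rev. B **84**, 094503 (2011); L. Fidkowski, R. M. Lutchyn, C. Nayak and M. P. A. Fisher, *ibid.* **84**, 195436 (2011); J. D. Sau, B. I. Halperin, K. Flensberg and S. Das Sarma, *ibid.* **84**, 144509 (2011).

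[3] C. V. Kraus, M. Dalmonte, M. A. Baranov, A. M. Läuchli and P. Zoller, Phys. Rev. Lett. **111**, 173004 (2013).

[4] F. Iemini, L. Mazza, D. Rossini, R. Fazio and S. Diehl, Phys. Rev. Lett. **115**, 156402 (2015); N. Lang and H. P. Büchler, Phys. Rev. B **92**, 041118 (2015).

[5] M. F. Lapa and M. Levin, Phys. Rev. Lett. **124**, 257002 (2020).

[6] F. Iemini, L. Mazza, L. Fallani, P. Zoller, R. Fazio and M. Dalmonte, Phys. Rev. Lett. **118**, 200404 (2017).

[7] F. T. Lisandrini and C. Kollath, *Majorana edge-modes in a spinful particle conserving model*, arXiv:2208.09346.

[8] N. Tausendpfund, S. Diehl and M. Rizzi, Phys. Rev. B **107**, 035124 (2023); A. Defossez, L. Vanderstraeten, L. Peralta Gavensky and N. Goldman, Phys. Rev. Research **7**, 023183 (2025).

[9] J. Thomas-Markarian, K. Agarwal and I. Martin, arXiv:2509.00158; F. Debortoli, N. Cuzzuol, L. Barbiero and F. Grusdt, arXiv:2607.06751.

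[10] C. Yin and A. Lucas, *Robust symmetry breaking in gapless quantum magnets*, arXiv:2603.13212.

[11] R. Thorngren, A. Vishwanath and R. Verresen, Phys. Rev. B **104**, 075132 (2021).

[12] A. Keselman and E. Berg, Phys. Rev. B **91**, 235309 (2015).

[13] J. Kurmann, H. Thomas and G. Müller, Physica A **112**, 235 (1982).

[14] M. Fannes, B. Nachtergaele and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).

[15] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[16] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).

[17] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[18] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

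[19] P. Hartman and A. Wintner, Amer. J. Math. **76**, 867 (1954); A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators* (Springer, 2006).
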